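# Invariant Fatou components with non-unique limit sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the limit set of an invariant Fatou component in two complex variables need not be unique. We construct an automorphism of $\mathbb C^2$ with an invariant Fatou component on which all limit maps are constant and their values fill a nondegenerate continuum. This answers a question of Jupiter and Lilov. A second automorphism has an invariant component with limit maps of both rank 0 and rank 1. We also construct an endomorphism of $\mathbb P^2$ with an invariant Fatou component attracted to a heteroclinic cycle, so the uniqueness hypothesis in the Lyubich–Peters classification cannot be removed. All orbits in these components are bounded.

## 1. Introduction

Let $F$ be an automorphism of $\mathbb C^2$, or an endomorphism of $\mathbb P^2$ of degree at least 2, and let $\Omega=F(\Omega)$ be an invariant Fatou component. For automorphisms, normality means local boundedness of the iterates, as in [JL]. Allowing divergence to infinity would not change the components constructed here.

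A *limit map* is a locally uniform limit $H=\lim F^{n_j}|_\Omega$ with $n_j\to\infty$. Its image is a *limit set*. The component is *non-recurrent* if all limit sets lie in $\partial\Omega$.

Recurrent components were described by Bedford and Smillie [BS] and by Fornæss and Sibony [FS]. For a rational function, the iterates on a non-recurrent invariant component converge to a single fixed point. In dimension two, the basic obstacle to a classification has been the following problem.

> **Uniqueness problem.** Do all limit maps on an invariant Fatou component have the same image?

### Previous results

- Jupiter and Lilov [JL] showed that if all limit maps of an automorphism are constant, then there is either one of them or uncountably many. They left open whether the second case occurs.
- Lyubich and Peters [LP] proved uniqueness for Hénon maps of degree $d$ with $|\mathrm{Jac}|<d^{-2}$. On $\mathbb P^2$, following work of Weickert [W], they classified non-recurrent components *assuming* uniqueness. The limit set is then a fixed point, or an immersed disc, punctured disc or annulus on which the map acts as an irrational rotation.
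- The examples with rank-one limit maps in [JL, BFP, BBP] have a unique limit set. Uniqueness is stated as an open problem in [BBP].
- Distinct limit sets are known for *escaping* components of transcendental Hénon maps [BBS]. They lie in the line at infinity, where the map is not defined.
- The recent preprint [Sp] constructs a component with limit maps of ranks 0 and 1, which is expected there to be wandering. It records the existence of an *invariant* component with both ranks as a longstanding open question, even for endomorphisms of $\mathbb C^n$.

### New results

We solve the uniqueness problem in the negative in both settings.

**Theorem A.** *There are automorphisms $F_1,F_2$ of $\mathbb C^2$, fixing the line $\{y=0\}$ pointwise, with invariant non-recurrent Fatou components $\Omega_1,\Omega_2$ in which all orbits are bounded, such that:*

1. *Every limit map on $\Omega_1$ is constant. The values of these maps form a continuum containing the four points $(\pm1,0)$, $(\pm i,0)$.*
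2. *On $\Omega_2$ these four constants are limit maps, and there are also limit maps of rank one.*

*Moreover, for every $p\in\Omega_j$ the measures $\frac1n\sum_{k<n}\delta_{F_j^k(p)}$ fail to converge.*

**Theorem B.** *There is a real polynomial map $G$ of $\mathbb C^2$, extending to a holomorphic endomorphism of $\mathbb P^2$, with an invariant non-recurrent Fatou component $\Omega$ in which all orbits are bounded, such that:*

1. *The four points $(\pm1,\pm1)$ are saddle fixed points, and each is a constant limit map on $\Omega$.*
2. *Each of the four lines $x=\pm1$, $y=\pm1$ contains a rank-one limit set. Each of these sets has a nonempty relatively open subset whose orbits converge to a saddle.*

Thus a single invariant component on $\mathbb P^2$ can have disjoint one-dimensional limit sets, and the dynamics on them need not be a rotation. Our automorphisms are transcendental. We do not settle the case of Hénon maps with $d^{-2}\le|\mathrm{Jac}|<1$.

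### Method

In both constructions, orbits make infinitely many excursions separated by longer and longer pauses. In suitable coordinates the return maps converge with summable errors, and we arrange for the limiting return map to have a stable invariant set.

This strategy comes from the construction of wandering domains in [ABDPR]; see also [ABT]. The new difficulty is to make the component invariant, which requires controlling a connected set containing both a point and its image. In Theorem A this is possible because the map is close to the identity along the whole orbit. In Theorem B we use an attracting invariant circle of the limiting return map.

Sections 3 and 4 are independent, and their notation is local.

## 2. A criterion

**Lemma 1.** *Let $F$ be an automorphism of $\mathbb C^2$, or a polynomial map extending to an endomorphism of $\mathbb P^2$ of degree at least 2. Let $B\subset\mathbb C^2$ be a domain, $\Lambda$ an algebraic curve and $\mathcal V\subset\Lambda$ a finite set. Assume:*

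- *the iterates are uniformly bounded on $B$, and $F(B)\cap B\ne\emptyset$;*
- *orbits starting in $B$ accumulate only on $\Lambda$;*
- *each point of $\mathcal V$ is the limit on $B$ of a subsequence of the iterates;*
- *no orbit starting in $\Lambda$ accumulates at every point of $\mathcal V$.*

*Then $B$ lies in an invariant non-recurrent Fatou component $\Omega$ with bounded orbits. Every limit map takes values in $\Lambda$, and each point of $\mathcal V$ is a constant limit map.*

*Proof.* By Montel's theorem, $B$ lies in a Fatou component $\Omega$. Since $F$ maps components onto components, $F(\Omega)=\Omega$. Orbits in $\Omega$ are bounded; in the polynomial case this holds because the basin of the line at infinity is a union of Fatou components.

The assertions on limit maps follow from the identity theorem. Hence every orbit in $\Omega$ accumulates at every point of $\mathcal V$. Therefore $\Omega\cap\Lambda=\emptyset$, and $\Omega$ is non-recurrent. ∎

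## 3. Proof of Theorem A

We write $\exp Z$ for the time-one map of a vector field $Z$.

### 3.1. Two tools

For $k\ge1$, let $\mathcal G_k$ be the group of formal maps
$$(x+y^ka(x,y),\ y+y^{k+1}b(x,y)),\qquad a,b\in\mathbb C[x][[y]].$$
The next lemma is in the spirit of Andersén–Lempert theory.

**Lemma 2.** *For every $g\in\mathcal G_1$ and every $N$, there is an automorphism $F$ of $\mathbb C^2$ with $F\equiv g \pmod{y^N}$.*

*Proof.* The leading term $(a(x,0),b(x,0))$ defines a homomorphism $\mathcal G_k\to\mathbb C[x]^2$ with kernel $\mathcal G_{k+1}$. By induction on $k$, it suffices to realize every leading term by an automorphism in $\mathcal G_k$.

Put $m=(x-x_0)^jy^k$, with $j\ge0$. The maps
$$(x,y)\mapsto\big(x_0+(x-x_0)e^{ktm},\ ye^{-jtm}\big),\qquad t\in\mathbb C,$$
preserve $m$ and form a group of automorphisms. Their leading terms are $t\,e_j(x-x_0)$, where $e_j(x)=(kx^{j+1},-jx^j)$.

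The span of the translates of $e_j$ contains $e_j'$. Since $e_0'=(k,0)$ and $(j+1)e_{j-1}-e_j'=(0,x^{j-1})$ for $j\geq 1$, these leading terms span $\mathbb C[x]^2$. ∎

Let $D_M$ be the bidisc of radius $M$, and use sup norms. The following is Neishtadt's theorem [N]. We recall the short proof of Gelfreich and Vieiro [GV].

**Lemma 3.** *Let $f$ be holomorphic on $D_{M+3}$ with $\|f-\mathrm{id}\|\le\varepsilon\le1/8$. There is a holomorphic vector field $V$ on $D_{M+2}$ with $\|V\|\le2\varepsilon$ and $\|f-\exp V\|_{D_{M+1}}\le2^{-1/(8\varepsilon)}$.*

*Proof.* Put $m=\lfloor1/(8\varepsilon)\rfloor$, $f_\tau=\mathrm{id}+\tau(f-\mathrm{id})/\varepsilon$ and $U\varphi=\varphi\circ f_\tau$. Define
$$V_\tau=\sum_{k=1}^m\frac{(-1)^{k-1}}k(U-1)^k\,\mathrm{id}.$$
For $|\tau|\le1/m$, the map $(U-1)^k\mathrm{id}$ is bounded by $2^{k-1}|\tau|$ on $D_{M+2}$, and it vanishes to order $k$ at $\tau=0$. By the Schwarz lemma it is bounded by $|\tau|(2m|\tau|)^{k-1}$.

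So for $|\tau|\le1/(4m)$ we have $\|V_\tau\|\le2|\tau|$ and $\|f_\tau-\exp V_\tau\|_{D_{M+1}}\le1$. The last difference vanishes to order $m+1$ in $\tau$, because the formal series $\log U$ is a derivation whose exponential is $U$. At $\tau=\varepsilon$ it is therefore at most $(4m\varepsilon)^{m+1}\le2^{-1/(8\varepsilon)}$. ∎

### 3.2. The model vector field

Let $\mu\in\mathbb C$ be close to $1/2$, and put
$$\kappa=e^{-i\pi\mu/2},\qquad q=\frac\kappa2,\qquad\sigma=\frac q{1-q},\qquad c=\frac3{(\sigma+1)^3-\sigma^3},$$
$$d=\frac1{c(\sigma+1)^2}=\frac{1+q+q^2}3.$$
Thus $\sigma/(\sigma+1)=q$ and $\kappa(\sigma+1)=2\sigma$. For $\mu=1/2$ we have $3d=1+\frac{\sqrt2}4-i\frac{1+\sqrt2}4$. Hence $-\pi/4<\arg d<0$ for $\mu$ near $1/2$.

Write $s=1/y$ and $P(x)=-\frac{\pi i}2(1-x^4)$. For a constant $\beta$ chosen below, define
$$X=P(x)(x\partial_x+\mu s\partial_s)+\partial_s,$$
$$Z=\frac X{c(s+\beta)^2}=\frac{y^2}{c(1+\beta y)^2}\Big(xP\,\partial_x-(\mu Py+y^2)\,\partial_y\Big).$$
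The field $Z$ is holomorphic near $\{y=0\}$, and $\exp Z\in\mathcal G_2$. It is invariant under $J(x,y)=(ix,y)$.

The excursions will follow the curve given by the next lemma.

**Lemma 4.** *For $\mu$ near $1/2$, the equation $\dot x=d\,x^{1-2\mu}P(x)$ has a solution $\gamma:\mathbb R\to\mathbb C^*$ going from $1$ to $-i$. The branch of $\log\gamma$ defining the power tends to $0$ at $-\infty$ and to $-i\pi/2$ at $+\infty$.*

*Proof.* First let $\mu=1/2$. The equation is $\dot x=\lambda(1-x^4)$, with $-3\pi/4<\arg\lambda<-\pi/2$. The point $1$ is a source and $-i$ is a sink.

Let $Q=\{|\arg x|<\pi/4\}$. On the boundaries of $Q$ and $-iQ$, the field is a positive multiple of $\lambda$. It points into $Q$ along the upper edge of $Q$, and into $-iQ$ along the whole boundary of $-iQ$.

Only three trajectories reach infinity in finite forward time, because $\int_x^\infty d\xi/(1-\xi^4)$ is the cube of a local coordinate at infinity. Only one trajectory passes through $0$. Choose a trajectory issuing from $1$ which is none of these.

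The function $g(x)=\operatorname{Re}\int_0^xd\xi/(1-\xi^4)$ is single-valued on $\overline Q\setminus\{1\}$. It tends to $+\infty$ at $1$ and is bounded away from that point. While the trajectory is in $Q$ we have $\frac d{dt}g(x)=\operatorname{Re}\lambda<0$. So it leaves $Q$, necessarily into $-iQ$, and stays there. Then $\frac d{dt}g(ix)=\operatorname{Re}(i\lambda)>0$, so it converges to $-i$.

A connection from a hyperbolic source to a hyperbolic sink persists under small perturbations. This gives the result for nearby $\mu$. ∎

The pauses will follow the arc $w:[0,1]\to\mathbb C^*$ defined by
$$w(r)^3=(1-r)\sigma^3+r(\sigma+1)^3,\qquad w(0)=\sigma.$$
Since $\arg((\sigma+1)/\sigma)=\pi\operatorname{Re}\mu/2<\pi/3$, the argument of $w$ increases by this amount, and $w(1)=\sigma+1$. In particular, the convex hull of the arc avoids $0$.

The argument of $w'=1/(cw^2)$ decreases from $\arg d+\pi\operatorname{Re}\mu\in(0,\pi)$ to $\arg d\in(-\pi,0)$. So $\operatorname{Im}w$ first increases and then decreases. Its values at the two ends agree, and therefore
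$$\operatorname{Im}(w(r)-\sigma)>0\qquad(0<r<1).\tag{1}$$

### 3.3. Coordinates and the choice of $\beta$

Near $x=1$ use the coordinate $v=x^{-4}-1$ and principal powers of $x$. Define holomorphic functions $\Phi(v),\Psi(v)$, vanishing at $0$, by
$$2\pi iv\,\Phi'=x^{-\mu}-1,\qquad2\pi iv\,\Psi'=x^{2\mu}-1.$$
Put $S=sx^{-\mu}-\Phi(v)$ and $W=S+\beta+\Psi(v)$. Direct computation gives
$$Xv=2\pi iv,\qquad XS=1,\qquad XW=x^{2\mu}.$$

The difference $s+\beta-x^\mu W$ is a function of $v$ alone, vanishing at $0$. Hence
$$(s+\beta)^2-X(W^3/3)=g_1(v)S+g_0(v),\qquad g_0(0)=g_1(0)=0.$$
Solve $2\pi ivG_1'=g_1$ and $2\pi ivG_0'=g_0-G_1$ with $G_0(0)=G_1(0)=0$. Then
$$T=c\big(W^3/3+G_1(v)S+G_0(v)\big)\quad\text{satisfies}\quad ZT=1.\tag{2}$$

Where $v\ne0$, write $v=e^{2\pi iu}$ and set
$$z=u+\Psi(v),\qquad h=S-u.$$
Then $W=h+z+\beta$, $Xh=0$ and $Xz=x^{2\mu}$. Also
$$du=\frac{dx}{xP},\qquad z=\int x^{2\mu}du,\qquad h=sx^{-\mu}-\int x^{-\mu}du.\tag{3}$$

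Fix $\rho<1/2$ so small that $|\Psi|<1/10$ and $|2\pi v\Psi'|<1/2$ for $|v|\le\rho$. The map $u\mapsto z$ is then injective on the half-plane $\mathbb H=\{|e^{2\pi iu}|<\rho\}$.

Choose $t_1\ll0\ll t_2$ so that the points $x_{\rm out}=\gamma(t_1)$ and $x_{\rm in}=i\gamma(t_2)$, both near $1$, satisfy
$$|v(x_{\rm out})|=|v(x_{\rm in})|<e^{-10}\rho.$$
Put $\ell=t_2-t_1$. Fix corresponding values $u_{\rm out},u_{\rm in}\in\mathbb H$, and let $z_{\rm out},z_{\rm in}$ be their images. Then
$$|\operatorname{Im}(z_{\rm out}-z_{\rm in})|<1/5.\tag{4}$$
These branches give two charts $(z,h)$: the *out-chart* near $x=x_{\rm out}$ and the *in-chart* near $x=x_{\rm in}$.

Continue the out-chart along $\gamma$ using (3). Along $\gamma$ we have $\dot z=d$, so $z$ traverses the segment $[z_{\rm out},z_{\rm out}+d\ell]$. For $x$ near $\gamma(t_2)$, let $(\tilde z,\tilde h)$ be the in-chart coordinates of $J(x,y)$. There $x^\mu=\kappa(ix)^\mu$, and $du$ is $J$-invariant. Thus
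$$\tilde z-z_{\rm in}=\kappa^{-2}(z-z_{\rm out}-d\ell),\qquad\tilde h=\kappa h+h_0\tag{5}$$
for some constant $h_0$. Put $h_*=h_0/(1-\kappa)$.

None of the constants $z_{\rm in},z_{\rm out},h_*$ depends on $\beta$. Since $q^2\ne1$, we may **define $\beta$** by
$$h_*+z_{\rm out}+\beta=q^2(h_*+z_{\rm in}+\beta).\tag{6}$$

### 3.4. The return map

For a large integer $R$ and small $(a,b)\in\mathbb C^2$, let $\iota_R(a,b)$ be the point with in-chart coordinates
$$z=z_{\rm in}+a,\qquad h=\sigma R+h_*+b.$$
Put $n(R)=R^3+\lfloor\ell R^2\rfloor$ and
$$L(a,b)=\Big(\tfrac14a+\big(\tfrac14-\kappa^{-2}\big)b,\ \kappa b\Big).$$

**Proposition 5.** *Let $F$ be an entire map with $F\equiv\exp Z\pmod{y^{10}}$. There is a neighbourhood $\Delta$ of $0$ such that the following hold for $p=\iota_R(a,b)$, uniformly in $(a,b)\in\Delta$, as the integer $R$ tends to infinity.*

1. *$JF^{n(R)}(p)=\iota_{2R}\big(L(a,b)+O(1/R)\big)$.*
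2. *$F^n(p)=(O(1),O(1/R))$ for $0\le n\le n(R)$.*
3. *For each $\eta>0$, $F^n(p)\to(1,0)$ uniformly for $\eta R^3\le n\le(1-\eta)R^3$.*
4. *$F(p)=\iota_R\big((a,b)+O(R^{-2})\big)$.*

*Proof.* **Step 1: reduction to a flow.** Use the coordinates $(x,Y)$, with $Y=Ry$. The regions considered in Steps 2–4 lie in a compact subset of $\{Y\ne0\}$ independent of $R$. Choose $M$ so that $D_{M-1}$ contains this subset.

In these coordinates, $F-\mathrm{id}$ and $Z$ are $O(R^{-2})$, and $F-\exp Z=O(R^{-9})$. Lemma 3 gives a field $Z_R=O(R^{-2})$ with
$$F-\exp Z_R=O(e^{-c_1R^2}),\qquad c_1>0.$$

For fields $V,V'$ of size $O(R^{-2})$ on a bidisc $D$, the integral equations of their flows and Cauchy's estimates give, on any fixed smaller bidisc,
$$\exp V-\exp V'=V-V'+O(R^{-2}\|V-V'\|_D).$$
Applying this on finitely many nested bidiscs yields
$$Z_R-Z=O(R^{-9})\quad\text{on }D_M.\tag{7}$$

The map $\exp Z_R$ has Lipschitz constant $1+O(R^{-2})$. So if a $Z_R$-trajectory stays in $D_{M-1}$ up to a time $n\le2R^3$, the corresponding $F$-orbit differs from it by at most
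$$n\,e^{O(R)}e^{-c_1R^2}=O(e^{-R}).$$
It therefore suffices to prove the proposition for the flow of $Z_R$. Assertion 4 follows at once, since $Z_Rz=O(R^{-2})$ and $Z_Rh=O(R^{-8})$.

**Step 2: the pause.** Let $v_0,S_0,W_0$ be the values of $v,S,W$ at $p$. Take $\Delta$ so small that $|v_0|<2e^{-10}\rho$. Let $\Pi_0\not\ni0$ be a compact convex neighbourhood of the arc $w$, and put
$$\Pi=\{S\in R\,\Pi_0:\ \operatorname{Im}(S-S_0)\ge-1\}.$$
By (7), on $\{|v|\le\rho,\ S\in\Pi\}$ the complex integral curves of $Z_R$ satisfy
$$\frac{dv}{dS}=2\pi iv+O(R^{-6}).$$

Integrate this equation along the segment from $S_0$ to a point $S\in\Pi$. For $S'$ on that segment, $|e^{2\pi i(S-S')}|\le e^{2\pi}$. Variation of constants shows that the solution remains in $|v|<\rho/2$ and satisfies
$$v(S)=v_0e^{2\pi i(S-S_0)}+O(R^{-5}).\tag{8}$$
The integral curve through $p$ thus contains a holomorphic graph over the convex set $\Pi$. The real-time trajectory of $p$ stays on this graph as long as $S(t)\in\Pi$.

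Suppose that $S$ has stayed in $\Pi$ up to time $t=rR^3$, with $r\le1$. By (2) and (7), $Z_RT=1+O(R^{-6})$, so
$$W(t)^3=W_0^3+3t/c+O(R).$$
Here $W_0=\sigma R+A$, where $A=h_*+z_{\rm in}+\beta+a+b$. Taking the continuous cube root gives
$$W(t)=Rw(r)+\frac{\sigma^2A}{w(r)^2}+O(1/R).\tag{9}$$
Consequently
$$\operatorname{Im}(S(t)-S_0)\ge R\operatorname{Im}(w(r)-\sigma)+\operatorname{Im}\Big[A\Big(\frac{\sigma^2}{w(r)^2}-1\Big)\Big]-\frac15-O(1/R).$$

The expression in square brackets vanishes at $r=0$. By (6), at $r=1$ it equals $z_{\rm out}-z_{\rm in}+(q^2-1)(a+b)$. By (4), for $\Delta$ small, its imaginary part exceeds $-1/4$ on fixed neighbourhoods of $r=0$ and $r=1$. Outside these neighbourhoods it is bounded, while the first term tends to $+\infty$ by (1).

Hence $\operatorname{Im}(S(t)-S_0)>-1/2$ for large $R$. Also $S(t)/R=w(r)+O(1/R)$ lies in the interior of $\Pi_0$. So $S(t)$ cannot reach $\partial\Pi$, and (8) and (9) hold for all $0\le t\le R^3$. This proves assertion 2 for these times. Together with (1), it also proves assertion 3.

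**Step 3: the exit point.** Let $v_1,S_1,W_1$ be the values at time $R^3$. Put
$$h_1=(\sigma+1)R+h_*+b,\qquad u_1=S_1-h_1.$$
*Because $R$ is an integer*, $v_0e^{2\pi i(S_1-S_0)}=e^{2\pi iu_1}$. Thus $u_1\in\mathbb H$, and (8) gives $v_1=e^{2\pi iu_1}+O(R^{-5})$. By (9) and (6),
$$u_1+\Psi(e^{2\pi iu_1})=W_1-h_1-\beta+O(R^{-5})=z_{\rm out}+q^2(a+b)-b+O(1/R).$$
Since $u\mapsto z$ is injective on $\mathbb H$, the number $u_1$ is close to $u_{\rm out}$. The point reached therefore lies in the out-chart, with coordinates
$$z=z_{\rm out}+q^2(a+b)-b+O(1/R),\qquad h=h_1+O(R^{-5}).$$

**Step 4: the excursion.** Let $z$ lie in a fixed small neighbourhood of $[z_{\rm out},z_{\rm out}+d\ell]$, and let $|h-h_1|\le1$. Then $s+\beta=x^\mu(\sigma+1)R+O(1)$, so
$$Z_Rz=dR^{-2}+O(R^{-3}),\qquad Z_Rh=O(R^{-8}).$$
For $\Delta$ small, the trajectory stays in this region for a further time $\lfloor\ell R^2\rfloor$. This completes assertion 2.

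During this time $z$ increases by $d\ell+O(1/R)$ and $h$ changes by $O(R^{-6})$. By (5), the image of the endpoint under $J$ has in-chart coordinates
$$\tilde z=z_{\rm in}+\tfrac14(a+b)-\kappa^{-2}b+O(1/R),\qquad\tilde h=2\sigma R+h_*+\kappa b+O(1/R).$$
This is assertion 1. ∎

### 3.5. Conclusion

Take $\mu$ near $1/2$ with $\operatorname{Im}\mu\le0$, so that $1/4<|\kappa|\le1$. Lemma 2 gives an automorphism $F\equiv\exp Z\pmod{y^{10}}$. Proposition 5 applies to each of the four conjugates $J^kFJ^{-k}$.

The eigenvalues of $L$ are $1/4$ and $\kappa$. Choose a norm with $\|L\|=|\kappa|$, and shrink $\Delta$ to a ball for that norm. Put $I_k=J^{-k}\circ\iota_{2^k}$. Then
$$g_k:=I_{k+1}^{-1}\circ F^{n(2^k)}\circ I_k=L+O(2^{-k})\quad\text{on }\Delta.$$
For $k_0$ large, induction shows that all the compositions $\Gamma_k=g_{k-1}\circ\dots\circ g_{k_0}$ map $\frac12\Delta$ into $\Delta$, and that
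$$\|\Gamma_k-L^{k-k_0}\|\le\mathrm{const}\sum_{j=k_0}^{k-1}|\kappa|^{k-1-j}2^{-j}.\tag{10}$$

Put $B=I_{k_0}(\frac12\Delta)$ and $N_k=\sum_{j=k_0}^{k-1}n(2^j)$. Then $F^{N_k}\circ I_{k_0}=I_k\circ\Gamma_k$. By Proposition 5, the iterates are uniformly bounded on $B$, their second coordinates tend to $0$, and $F(B)\cap B\ne\emptyset$. Moreover, for each $\eta>0$,
$$F^n-((-i)^k,0)\to0\ \text{ on }B\qquad\text{when }k\to\infty,\quad\eta8^k\le n-N_k\le(1-\eta)8^k.\tag{11}$$
Apply Lemma 1 with $\Lambda=\{y=0\}$, which consists of fixed points, and $\mathcal V=\{(\pm1,0),(\pm i,0)\}$. We obtain an invariant non-recurrent component $\Omega\supset B$ with these four constant limit maps.

**Time averages.** By normality, (11) holds at every point of $\Omega$. Since $N_{k+1}\sim\frac87\,8^k$, every orbit spends a proportion at least $7/8-o(1)$ of its first $N_{k+1}$ steps in any given neighbourhood of $((-i)^k,0)$. So its time averages diverge.

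**The case $\operatorname{Im}\mu<0$.** Here $|\kappa|<1$, so $\Gamma_k\to0$ uniformly by (10). The maps $F^j\circ I_k$, for $0\le j\le n(2^k)$, are uniformly bounded on $\Delta$. Cauchy's estimates therefore give $\operatorname{diam}F^n(B)\to0$, and every limit map is constant.

The values of the limit maps form the $\omega$-limit set of any $p\in B$. This set is compact. It is connected because $F^{n+1}(p)-F^n(p)\to0$. This gives $F_1$.

**The case $\mu=1/2$.** Here $|\kappa|=1$. Fix an eigenvector $e\in\frac12\Delta$ of $L$ for the eigenvalue $\kappa$. Its first coordinate is nonzero, because $\kappa^{-2}\ne1/4$.

If $k_0$ is large, (10) shows that the first coordinates of $\Gamma_k(e)$ and $\Gamma_k(0)$ stay a definite distance apart. The $x$-coordinate of $\iota_R(a,b)$ is an injective function of $a$, independent of $b$ and $R$. Hence every limit of $(F^{N_k})$ is nonconstant. Its image lies in a line, so it has rank one. This gives $F_2$ and proves Theorem A. ∎

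## 4. Proof of Theorem B

### 4.1. Maps with an invariant square

Let $g$ be a real polynomial, $N>\deg g+1$ a positive odd integer, and $\varepsilon$ a small real number. Put
$$A(x,y)=-\frac{x+3y}8-\frac{1-y^2}4\big[(1+x)g(y)-(1-x)g(-y)\big]+\varepsilon(1-x^2)x^N,$$
$$G(x,y)=\big(x+(1-x^2)A(x,y),\ \ y+(1-y^2)A(y,-x)\big).$$
Since $A(-x,-y)=-A(x,y)$, the map $G$ commutes with $\varrho(x,y)=(-y,x)$. It preserves each of the lines $x=\pm1$, $y=\pm1$. For $\varepsilon\ne0$ its homogeneous part of top degree is $\varepsilon(x^{N+4},y^{N+4})$, so it extends holomorphically to $\mathbb P^2$.

Write $Y=1+y$. For bounded $x$ and small $Y$, the map $G$ takes the form
$$(x,Y)\mapsto\big(f(x)+O((1-x^2)Y),\ \ Y(b(x)+O(Y))\big),\tag{12}$$
where
$$f(x)=x+\frac{(1-x^2)(3-x)}8+\varepsilon(1-x^2)^2x^N,\qquad b(x)=\frac{5+3x}4+(1-x^2)g(x).$$
For small $\varepsilon$ we have $f'>0$ on $[-1,1]$ and $f(x)>x$ on $(-1,1)$. Also
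$$f'(-1)=b(1)=2,\qquad f'(1)=b(-1)=\tfrac12.$$
Thus the four vertices are saddles, joined in a cycle by the sides of the square. We consider only polynomials $g$ for which $b>0$ on $[-1,1]$.

Let $\phi_-(x)=(1+x)+\cdots$ and $\phi_+(x)=(1-x)+\cdots$ be the Koenigs linearizing functions of $f$ at $-1$ and $1$. The inverse $\phi_-^{-1}$ extends to an entire function. Define
$$\psi(t)=\phi_-^{-1}(2^t),\qquad C(t)=-\log_2\phi_+(\psi(t)),\qquad\nu(t)=\prod_{n\ge1}2b(\psi(t-n)),$$
$$E(t)=\sum_{n<0}\log_2\big(2b(\psi(t+n))\big)+\sum_{n\ge0}\log_2\big(\tfrac12b(\psi(t+n))\big).\tag{13}$$

The function $\psi$ maps $\mathbb R$ diffeomorphically onto $(-1,1)$. The product and the series converge geometrically. All four functions are holomorphic on a thin strip $\mathbb S_r=\{|\operatorname{Im}t|<r\}$ and real on $\mathbb R$, where $C'>0$. They satisfy
$$\psi(t+1)=f(\psi(t)),\qquad\nu(t+1)=2b(\psi(t))\nu(t),$$
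$$C(t+1)=C(t)+1,\qquad E(t+1)=E(t)+2.$$
In the strip we have
$$\begin{aligned}1+\psi&=2^t(1+O(2^t)),&\nu&=1+O(2^t)&&(\operatorname{Re}t\to-\infty),\\1-\psi&=2^{-C(t)}(1+O(2^{-t})),&\nu&=2^{E(t)}(1+O(2^{-t}))&&(\operatorname{Re}t\to+\infty).\end{aligned}\tag{14}$$

Consequently, on a sufficiently thin strip,
$$|\psi'|\asymp|1-\psi^2|,\qquad|b\circ\psi|\asymp1,\qquad|\nu|\asymp\max(1,4^{\operatorname{Re}t}),\qquad\nu'/\nu=O(1).$$
The function $\psi$ is also injective there. Indeed, $f$ is injective near $[-1,1]$, so $\psi(t)=\psi(t')$ implies $\psi(t-n)=\psi(t'-n)$ for all $n\geq 0$, and hence $2^t=2^{t'}$.

Finally, **$C$ is not a translation**, by Ushiki's argument [U]. If $C(t)=t+c$, the entire function $\phi_-^{-1}(\xi)$ would equal $\phi_+^{-1}(2^{-c}/\xi)$ for large positive $\xi$, hence for all large $|\xi|$. This contradicts Liouville's theorem.

### 4.2. The limiting return map

Put
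$$\Theta(t,p)=\big(\psi(t),\,-1+2^{-p}\nu(t)\big),\qquad\mathcal M(t,p)=\big(E(t)-p,\ C(t)-1\big).$$
The map $\Theta$ is locally biholomorphic for $t$ in a thin strip. The map $\mathcal M$ commutes with translation by $(1,1)$. It is a version of the classical separatrix map.

**Lemma 6.** *Let $r$ be small and let $j\in\{0,-1\}$. Uniformly on compact subsets of $\{t\in\mathbb S_r,\ E(t)-p\in\mathbb S_r\}$, as $k\to\infty$,*
$$G^{k+j}\Theta(t,p+k)=\varrho\,\Theta(t',p'+k+1),\qquad(t',p')=\mathcal M(t,p)+(j,j)+O(2^{-k/2}).$$
*The intermediate iterates are bounded and lie within $O(2^{-k/2})$ of the four lines. The iterate of order $\lfloor k/2\rfloor$ tends to $(1,-1)$.*

*Proof.* Choose $r$ so that the properties in §4.1 hold on $\mathbb S_{2r}$. If $t\in\mathbb S_r$ and $Y=2^{-p}\nu(t)$ is small, then
$$G\Theta(t,p)=\Theta\big(t+1+O(Y),\ p+1+O(Y)\big).\tag{15}$$
For the first coordinate, this follows from (12), the estimate $|1-\psi(t)^2|\asymp|\psi'(t+1)|$ and Koebe's theorem. For the second, use (12), the functional equation of $\nu$ and the bound on $\nu'/\nu$.

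Start at $\Theta(t,p+k)$ and put $m=\lfloor k/2\rfloor$. By induction using (15), at step $n\le m$ we have $Y=O(2^{n-k})$. So the errors sum to $O(2^{-k/2})$. Up to such an error, the parameters at step $m$ are $(t+m,\ p+k+m)$. By (14), this point tends to $(1,-1)$.

Apply $\varrho^{-1}(x,y)=(y,-x)$. By (14), the resulting point has parameters
$$\big(E(t)-p+m-k,\ \ C(t)+m\big)+O(2^{-k/2}).$$
Since $G$ commutes with $\varrho$, we may continue to use (15). At step $n$, for $m\le n\le k+j$, we now have $Y=O(2^{-n})$. The final parameters are therefore
$$\big(E(t)-p+j,\ \ C(t)+k+j\big)+O(2^{-k/2}),$$
as claimed. ∎

### 4.3. An invariant circle

Let $\omega=(\sqrt5-1)/2$. For a function $\varphi$ write $\varphi_\pm(\theta)=\varphi(\theta\pm\omega)$. Periodic means 1-periodic, and $\|\cdot\|_s$ is the sup norm on $\mathbb S_s$.

We look for a function $K$, with $K-\mathrm{id}$ periodic, such that
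$$K_+-E\circ K+(C\circ K)_--1=0.\tag{16}$$
This equation says that $\mathcal M$ preserves the curve $\theta\mapsto(K(\theta),\,C(K(\theta-\omega))-1)$ and acts on it by $\theta\mapsto\theta+\omega$.

Let $C_0$ be the function $C$ for $\varepsilon=0$; it does not depend on $g$. Define
$$E_0(t)=t+\omega+C_0(t-\omega)-1.$$
Then $K=\mathrm{id}$ solves (16) for the pair $(C_0,E_0)$.

Since $C_0'$ is nonconstant and has mean 1, Jensen's inequality gives $\int_0^1\log C_0'<0$. By unique ergodicity of the rotation, there are $m\ge1$ and $r>0$ such that
$$\prod_{j=0}^{m-1}|C_0'(\theta+j\omega)|<\tfrac14\qquad(\theta\in\mathbb S_{3r}).\tag{17}$$
Decrease $r$ so that, for $\varepsilon=0$ and $g=0$, the properties in §4.1 hold on $\mathbb S_{4r}$.

The next lemma is a translated-curve theorem in the sense of Rüssmann. Its proof adapts the Newton scheme of Levi and Moser [LM].

**Lemma 7.** *Let $C-C_0$ and $E-E_0$ be periodic, real on $\mathbb R$, and holomorphic and bounded by a sufficiently small $\delta$ on $\mathbb S_{3r}$. Then there are $a\in\mathbb R$ and a function $K$, real on $\mathbb R$ and with $K-\mathrm{id}$ periodic and holomorphic on $\mathbb S_r$, such that*
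$$K_+-E\circ K+(C\circ K)_--1+a=0,\qquad|a|+\|K-\mathrm{id}\|_r+\|K'-1\|_r=O(\delta).$$
*The number $a$ can be chosen to depend continuously on $(C,E)$.*

*Proof.* Let $e$ denote the left side of the equation for an approximate solution $(K,a)$ on $\mathbb S_s$, where $r\le s\le2r$. Assume that $K-\mathrm{id}$ and $K'-1$ are small there. Consider the operator
$$\mathcal AD=K'_+D-(C\circ K)'_-D_-$$
on bounded periodic holomorphic functions on $\mathbb S_s$.

When $K=\mathrm{id}$ and $C=C_0$, we have $\mathcal A=1-\mathcal T$, where $\mathcal TD=(C_0'D)_-$. By (17), $\|\mathcal T^m\|\le1/4$. So $\mathcal A^{-1}=\sum_{j\ge0}\mathcal T^j$ is bounded uniformly in $s$, and $\mathcal A^{-1}1\ge1$ on $\mathbb R$. For all $(K,C)$ under consideration it follows by perturbation that $\mathcal A^{-1}$ is uniformly bounded and that $\int_0^1\mathcal A^{-1}1\ge1/2$.

We may therefore choose a real $\alpha=O(\|e\|_s)$ so that $D=-\mathcal A^{-1}(e+\alpha)$ has mean zero. Let $\varphi$ be the periodic solution of $\varphi_+-\varphi=D$ with mean zero. Since $|e^{2\pi ij\omega}-1|\ge\mathrm{const}/|j|$ for $j\ne0$, Fourier series give
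$$\|\varphi\|_{s-\eta}=O(\eta^{-2}\|e\|_s).$$

Replace $(K,a)$ by $(K+K'\varphi,\ a+\alpha)$. Using $e'=K'_+-(E\circ K)'+(C\circ K)'_-$, we find that the new error is
$$e+\alpha+\mathcal A(\varphi_+-\varphi)+e'\varphi+O(\|\varphi\|_{s-\eta}^2).$$
The first three terms cancel. On $\mathbb S_{s-2\eta}$ the new error is thus $O(\eta^{-4}\|e\|_s^2)$, and the changes in $K$ and $K'$ are $O(\eta^{-3}\|e\|_s)$.

Start from $(\mathrm{id},0)$ with $s=2r$, and use $\eta=2^{-n-2}r$ at step $n\ge0$. The norms of the errors satisfy $e_0\le2\delta$ and $e_{n+1}\le\mathrm{const}\cdot16^ne_n^2$. For small $\delta$ this gives $\sum8^ne_n=O(\delta)$. So the smallness assumptions persist, and the scheme converges on $\mathbb S_r$. Every step preserves reality and is continuous in $(C,E)$, and the convergence is uniform. ∎

### 4.4. Choosing the polynomial map

**Lemma 8.** *There are $g$, $N$ and $\varepsilon\ne0$ as in §4.1 for which (16) has a real-analytic solution $K$, with $K-\mathrm{id}$ periodic and $K'>0$, such that $\lambda=(C\circ K)'/K'_+$ satisfies*
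$$\prod_{j=0}^{m-1}|\lambda(\theta+j\omega)|<\tfrac12\qquad(\theta\in\mathbb R).\tag{18}$$

*Proof.* Fix a small $\delta>0$, and first take $\varepsilon=0$. The set
$$\mathcal L=\psi(\overline{\mathbb S_{3r}})\cup\{-1,1\}$$
is a closed Jordan domain, symmetric about $\mathbb R$. Let $b_0(x)=(5+3x)/4$, and let $E^\circ$ be the function (13) for $b=b_0$.

The entire function $\chi(t)=\int_{t-1}^te^{-\pi u^2}du$ satisfies $\sum_{n\in\mathbb Z}\chi(t+n)=1$. It decays faster than any exponential in the strip. For $\tau\in[-1,1]$ define
$$\hat b_\tau(\psi(t))=b_0(\psi(t))\,2^{\chi(t)\,(E_0(t)+\tau-E^\circ(t))},\qquad\hat g_\tau(x)=\frac{\hat b_\tau(x)-b_0(x)}{1-x^2}.$$
Since $E_0-E^\circ$ is periodic, $\hat g_\tau$ extends continuously to $\mathcal L$. It is holomorphic in the interior, real on $[-1,1]$, and continuous in $\tau$ for the sup norm. The series (13) for $\hat b_\tau$ equals exactly $E_0+\tau$.

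The functions $\hat b_\tau$ are bounded away from zero on $\mathcal L$, and $\sum_n|1-\psi(t+n)^2|$ is bounded in the strip. So a uniformly small change of $\hat g_\tau$ on $\mathcal L$ causes a uniformly small change of (13).

Apply Mergelyan's theorem at finitely many values of $\tau$, symmetrize to get real coefficients, and interpolate linearly in $\tau$. We obtain a continuous family $g_\tau$ of real polynomials of bounded degree. The associated functions $b_\tau$ are nonzero on $\mathcal L$ and positive on $[-1,1]$, and the associated functions $E^\tau$ satisfy $\|E^\tau-E_0-\tau\|_{3r}<\delta/2$.

Now fix an odd $N>\max_\tau\deg g_\tau+1$. The Koenigs functions depend holomorphically on $\varepsilon$, and (13) converges geometrically, uniformly in small $\varepsilon$ and in $\tau$. So for some small $\varepsilon\ne0$,
$$\|C-C_0\|_{3r}<\delta,\qquad\|E^\tau-\tau-E_0\|_{3r}<\delta\qquad(-1\le\tau\le1).$$

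Lemma 7, applied to $(C,E^\tau-\tau)$, gives $K_\tau$ and a continuous function $a(\tau)=O(\delta)$. By the intermediate value theorem, $a(\tau)+\tau=0$ for some $\tau$. For $g=g_\tau$, the function $K=K_\tau$ solves (16). Finally $\lambda=C_0'+O(\delta)$ on $\mathbb R$, so (17) implies (18) if $\delta$ was chosen small enough. ∎

### 4.5. Conclusion

Fix $G$ and $K$ as in Lemma 8. Near the invariant curve, use complex coordinates $(\theta,\zeta)$ defined by
$$t=K(\theta),\qquad p=C(K(\theta-\omega))-1+\zeta.$$
Translation by $(1,1)$ becomes $\theta\mapsto\theta+1$. By (16), $\mathcal M$ is given by
$$K(\theta')=K(\theta+\omega)-\zeta,\qquad\zeta'=C(K(\theta))-C(K(\theta'-\omega)).$$
Hence
$$\theta'=\theta+\omega+O(\zeta),\qquad\zeta'=\lambda(\theta)\zeta+O(\zeta^2).$$

Consider a sequence $(\theta_n,\zeta_n)$ that follows this map with errors of size $\epsilon_n$. As long as $|\operatorname{Im}\theta_n|$ and $|\zeta_n|$ stay below a fixed small constant, (18) gives
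$$|\zeta_{n+m}|\le\tfrac34|\zeta_n|+O(\epsilon_n+\dots+\epsilon_{n+m-1}).$$
Also, both $\zeta_{n+1}$ and $\theta_{n+1}-\theta_n-\omega$ are $O(|\zeta_n|+\epsilon_n)$. Summing, we get
$$\sum_{j\le n}|\zeta_j|+|\theta_n-\theta_0-n\omega|=O\Big(|\zeta_0|+\sum_j\epsilon_j\Big).\tag{19}$$
If $|\operatorname{Im}\theta_0|$, $|\zeta_0|$ and $\sum\epsilon_j$ are small enough, induction shows that the sequence never leaves this region. Then (19) holds for all $n$.

Choose $\eta>0$ small and then $k_0$ large. Define the domain
$$B=\{\Theta(t,p+k_0):\ |\operatorname{Re}\theta|<2,\ |\operatorname{Im}\theta|<\eta,\ |\zeta|<\eta\}.$$
By (15), $G(B)\cap B\ne\emptyset$. Put
$$j_n=\lfloor n\omega\rfloor-\lfloor(n+1)\omega\rfloor\in\{0,-1\},\qquad N_n=\sum_{l<n}(k_0+l+j_l).$$

Apply Lemma 6 successively, with $k=k_0+n$ and $j=j_n$. The errors have total size $O(2^{-k_0/2})$. The shifts $j_n$ and the estimate (19) keep all parameters in one compact set on which the lemma applies. So for every point of $B$ and every $n$,
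$$G^{N_n}\Theta(t_0,p_0+k_0)=\varrho^n\,\Theta(t_n,p_n+k_0+n),$$
where the coordinates of $(t_n,p_n)$ satisfy
$$|\zeta_n|+\big|\theta_n-\theta_0-(n\omega-\lfloor n\omega\rfloor)\big|=O(\eta+2^{-k_0/2}).\tag{20}$$

By Lemma 6, all iterates are uniformly bounded on $B$ and approach the union $\Lambda$ of the four lines. At the times $N_n+\lfloor(k_0+n)/2\rfloor$ they approach the vertex $\varrho^n(1,-1)$. An orbit starting in $\Lambda$ stays on one line, so it cannot accumulate at all four vertices. Lemma 1 now gives an invariant non-recurrent component $\Omega\supset B$ with the four saddles as constant limit maps.

Finally, fix $j\in\{0,1,2,3\}$, and let $H$ be a limit of $G^{N_n}$ along a subsequence with $n\equiv j\pmod4$. Its image lies in the line $\varrho^j(\{y=-1\})$. By (20), the two points of $B$ with $(\theta_0,\zeta_0)=(\pm1,0)$ have coordinates $\theta_n$ more than 1 apart. Since $\psi\circ K$ is injective on a thin strip, $H$ is nonconstant, and so has rank one.

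The set $H(B)$ is open in that line. It consists of points $\varrho^j(\psi(t),-1)$ with $t$ in a thin strip, and their orbits converge to the saddle $\varrho^j(1,-1)$. This proves Theorem B. ∎
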